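\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\T}{\mathcal{T}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\title[Global existence for inhomogeneous rotating fluids]{Global Existence for Inhomogeneous Rotating Fluid Equations without Vertical Viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the incompressible Navier--Stokes equations in $\R^3$ with horizontal viscosity only and with a Coriolis force of variable intensity $b(x_1,x_2)$. The function $b$ is smooth, bounded together with its derivatives, and bounded away from zero; it is otherwise arbitrary. We prove that all the data in an arbitrarily large ball of $H^2$ generate global strong solutions once the Rossby number is small enough. It follows that the lifespan is bounded from below uniformly in the Rossby number, although $b$ depends on both horizontal variables. The main tool is a time-integrated product law which gains half a vertical derivative.
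\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with large solutions for a viscous incompressible fluid in $\R^3$, subject to a strong Coriolis force whose intensity varies in space. With $x=(x_h,x_3)$, the equations are
\[
(IRF^\eps)\quad
\begin{cases}
\partial_tu+u\cdot\nabla u-\nu_h\Delta_hu-\nu_v\partial_3^2u+\dfrac1\eps\,u\times B+\nabla p=0,\\
\dv u=0,\qquad u|_{t=0}=u_0 .
\end{cases}
\]
The unknowns are the velocity $u$ and the pressure $p$, and $\eps>0$ is the Rossby number. The viscosities satisfy $\nu_h>0$ and $\nu_v\ge0$; the case we have in mind is $\nu_v=0$. The operators $\Delta_h$, $\nabla_h$ and $\dv_h$ act on $x_h=(x_1,x_2)$. As in the model of Gallagher and Saint-Raymond \cite{GSR}, the rotation vector is vertical. We assume throughout that
\begin{equation}\label{hyp}
B=b(x_h)\,e_3,\qquad \partial^\alpha b\in L^\infty(\R^2)\ \text{ for all }\alpha,\qquad \inf|b|>0 .
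\end{equation}

For constant $b$, fast rotation is known to prevent blow-up. Babin, Mahalov and Nicolaenko \cite{BMN} proved this on all tori when $\nu_v>0$, by studying resonances (see \cite{Sch} for the averaging method, and Paicu \cite{P1} for $\nu_v=0$). In $\R^3$ it is a theorem of Chemin, Desjardins, Gallagher and Grenier \cite{CDGG}, which allows $\nu_v=0$ and rests on Strichartz estimates. Sharper dispersive estimates are due to Koh, Lee and Takada \cite{KLT}, and Feng, Wang and Wu \cite{FWW} have recently treated fractional horizontal dissipation. Without rotation and with $\nu_v=0$, global solutions are known for small or specially structured data \cite{CDGG,If,P2,LPZ,GY}. Even Leray's construction of weak solutions breaks down in that case.

The theory is much less developed when $b$ varies. For $\nu_v>0$, the weak limits of Leray solutions as $\eps\to0$ are described in \cite{GSR}. Strong solutions were studied by Majdoub and Paicu \cite{MP}, for a general vector $B(t,x_h)$. They noticed that the Coriolis force drops out of the energy estimates which involve only vertical derivatives, and deduced global existence for small data. For large data they obtained a lifespan bounded from below independently of $\eps$, provided that $B$ depends on a single space variable. They left the case of two variables open. Their results show that an inhomogeneous rotation does no harm. The question behind them is whether it regularizes the flow, as a constant rotation does.

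We show that it does, under assumption \eqref{hyp}. The method of \cite{CDGG} is not available, because it needs dispersion over long times, whereas a variable $b$ bends the rays and may trap them. Nor can one reduce to a bounded time interval through the eventual regularity of weak solutions, since $\nu_v$ may vanish. We prove instead that the nonlinear term, once integrated in time, obeys the same estimate as in two space dimensions, up to a logarithm.

The mechanism is the following. A wave of horizontal frequency $\mu$ and vertical frequency $N$ can be followed by geometric optics during a time of order $\eps\mu$. If $\mu\ge N$, dispersion over this short time gains a factor $N^{-1/2}$, which is exactly the cost of the Sobolev embedding in $x_3$. If $\mu\ll N$, the dispersive estimate is worse by a factor $(N/\mu)^{3/2}$. But such a wave is close to a pure rotation at the time frequencies $\pm b(x_h)/\eps$, and three of these frequencies never add up to zero. Only the deviation from pure rotation matters, and its relative size $(\mu/N)^2$ more than pays for the loss.

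Several of these ideas have a history. Strichartz estimates on frequency-dependent time intervals come from \cite{BC,BGT}. The principle that resonant interactions lose half a derivative less than general ones is due to \cite{BMN}, where it is obtained by counting lattice points. The logarithm is absorbed in the manner of \cite{BG}.

\subsection{Statement of the results}

The main theorem gives global existence without any restriction on the size of the data. We write $\|g\|_{H^{0,s}}=\|(1-\partial_3^2)^{s/2}g\|_{L^2}$.

\begin{thm}\label{th1}
Assume \eqref{hyp}, and let $\nu_h>0$ and $\rho>0$. There exist $\eps_0>0$ and $M>0$, depending only on $b$, $\nu_h$ and $\rho$, with the following property. If $0<\eps\le\eps_0$ and $0\le\nu_v\le\nu_h$, then for every divergence-free $u_0$ with $\|u_0\|_{H^2}\le\rho$, the system $(IRF^\eps)$ has a unique global solution such that
\[
u\in C(\R_+;H^2)\quad\text{and}\quad\nabla_hu\in L^2_{loc}(\R_+;H^2).
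\]
Moreover,
\[
\sup_{t\ge0}\|u(t)\|_{H^{0,2}}^2+\int_0^\infty\|\nabla_hu(t)\|_{H^{0,2}}^2\,dt\le M .
\]
\end{thm}

No assumption is made on the size of the variations of $b$, on its critical points, or on its behavior at infinity. The threshold $\eps_0$ depends on the data only through a norm. We know of no published large data global result for $(IRF^\eps)$ with nonconstant $b$.

The second theorem settles the question left open in \cite{MP} for the rotation vectors \eqref{hyp} and data in $H^2$.

\begin{thm}\label{th2}
Assume \eqref{hyp}, and let $\nu_h>0$ and $\rho>0$. There exists $T>0$ such that, for all $\eps>0$, all $0\le\nu_v\le\nu_h$ and all divergence-free $u_0$ with $\|u_0\|_{H^2}\le\rho$, the system $(IRF^\eps)$ has a unique solution with $u\in C([0,T];H^2)$ and $\nabla_hu\in L^2(0,T;H^2)$.
\end{thm}

\begin{rem}
The proofs use that $B$ is vertical, independent of time and bounded away from zero. The results of \cite{MP} do not need these conditions and allow rougher data, so they are not contained in ours.
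\end{rem}

Section 2 collects the notations and the technical tools. In Section 3 we propagate regularity and state the product law, Lemma \ref{key}. Theorems \ref{th1} and \ref{th2} are deduced from it in Sections 4 and 5. The product law is proved in Section 6, and the linear dispersive estimate in the Appendix.

\section{Notations and technical lemmas}

Replacing $u$ by $\nu_h^{-1}u(t/\nu_h,x)$, we may assume that $\nu_h=1$ and that the vertical viscosity is a number $\nu\in[0,1]$. After a reflection in $x_2$ we may also assume $b>0$. We write
\[
u=(v,w),\quad v=(u_1,u_2),\qquad W=\partial_3u,\qquad Ju=u\times e_3 .
\]
Thus $\partial_3w=-\dv_hv$, and $J^2=-1$ on horizontal vectors. If $\PP$ denotes the Leray projector, the system reads
\begin{equation}\label{eq}
\partial_tu+\eps^{-1}\PP(bJu)=f,\qquad f=\Delta_hu+\nu\partial_3^2u-\PP\dv(u\otimes u).
\end{equation}
The letter $C$ stands for constants which depend only on $b$.

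\subsection{Anisotropic spaces and Littlewood--Paley theory}

We denote by $\|\cdot\|$ the norm of $L^2(\R^3)$ and by $\|\cdot\|_{p,q}$ that of $L^p_t(L^q(\R^3))$. We set $L^q_vL^p_h=L^q(\R_{x_3};L^p(\R^2_{x_h}))$ and
\[
\X=L^2_tL^\infty_vL^2_h,\qquad \Y=L^4_tL^2_vL^4_h,\qquad \Z=L^4_tL^\infty_vL^4_h .
\]
The Gagliardo--Nirenberg inequalities in $x_h$ and in $x_3$ give
\begin{equation}\label{GN}
\|g\|_{L^2_vL^4_h}^2\le C\|g\|\,\|\nabla_hg\|,\qquad
\|g\|_{L^\infty_vL^p_h}^2\le2\|g\|_{L^2_vL^p_h}\|\partial_3g\|_{L^2_vL^p_h}.
\end{equation}
By H\"older's inequality, $\iint|g_1g_2g_3|\,dx\,dt$ is bounded by each of the products
\begin{equation}\label{Hol}
\|g_1\|_{\X}\|g_2\|_{\Y}\|g_3\|_{\Y},\quad
\|g_1\|_{2,2}\|g_2\|_{\Y}\|g_3\|_{\Z},\quad
\|g_1\|_{2,2}\|g_2\|_{\infty,2}\|g_3\|_{2,\infty}.
\end{equation}

The letters $\mu$ and $N$ always denote powers of $2$. Fix a smooth function $\chi:\R_+\to[0,1]$, equal to $1$ on $[0,1]$ and supported in $[0,2]$, and let
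\[
S^h_\mu=\chi(|D_h|/\mu),\quad \Delta^h_\mu=S^h_\mu-S^h_{\mu/2},\quad
S^v_N=\chi(|D_3|/N),\quad \Delta^v_N=S^v_N-S^v_{N/2}.
\]
We write $g_N=\Delta^v_Ng$ and $g_{\mu,N}=\Delta^h_\mu g_N$. Bernstein's inequalities in $x_h$ and in $x_3$ will be used without comment.

Suppose that a symbol $m(\xi)$ is supported in $|\xi_h|\le C\mu$ and satisfies $|\partial_{\xi_h}^\alpha m|\le C_\alpha\mu^{-|\alpha|}$. For each $\xi_3$, its horizontal kernel has first moment $O(1/\mu)$. Since $b$ is Lipschitz and independent of $x_3$,
\begin{equation}\label{com}
\|[m(D),b]g\|\le C\mu^{-1}\|g\| .
\end{equation}
If $m$ does not depend on $\xi_3$, the same bound holds in every space $L^q_vL^p_h$.

\subsection{The local theory}

The following facts are contained in \cite[Theorem 1.3, Lemma 3.1 and Section 4]{MP}; see \cite{If} for uniqueness. For fixed $\eps$ the Coriolis term is a bounded operator on $H^s$, and the vertical viscosity only adds a term of the good sign.

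\begin{prop}\label{local}
Let $s\ge2$ and let $u_0\in H^s$ be divergence-free. There is a unique maximal solution $u\in C([0,T^*);H^s)$ with $\nabla_hu\in L^2_{loc}([0,T^*);H^s)$. Its $H^s$ norm is unbounded if $T^*<\infty$, and
\begin{equation}\label{Hs}
\frac d{dt}\|u\|_{H^s}^2+\|\nabla_hu\|_{H^s}^2\le C_s\Big(\frac1\eps+\big(1+\|u\|^2_{L^\infty_vL^2_h}\big)\|\nabla_hu\|^2_{L^\infty_vL^2_h}\Big)\|u\|_{H^s}^2 .
\end{equation}
\end{prop}

We call the solution \emph{smooth} if $u_0$ belongs to every $H^s$. It satisfies the energy identity
\begin{equation}\label{energy}
\|u(t)\|^2+2\int_0^t\big(\|\nabla_hu\|^2+\nu\|W\|^2\big)\,dt'=\|u_0\|^2 .
\end{equation}
By \eqref{GN} and \eqref{Hs}, $T^*$ does not depend on $s$, and the solution can be continued as long as $\|W\|_{\infty,2}+\|\nabla_hW\|_{2,2}$ stays bounded.

\subsection{A dispersive estimate}

Fix real functions $\chi_1,\chi_2\in C_c^\infty((\R^2\setminus\{0\})\times(0,\infty))$ such that $\chi_1(\eta,\zeta)=1$ when $|\eta|,\zeta\in[1/2,2]$, and $\chi_2=1$ near the support of $\chi_1$. For $\mu,N\ge1$ we set
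\[
\Theta=\chi_1\Big(\frac{D_h}\mu,\frac{D_3}N\Big),\quad
\lambda(\xi)=\chi_2\Big(\frac{\xi_h}\mu,\frac{\xi_3}N\Big)\frac{\xi_3}{|\xi|},\quad
\Lambda=\frac12\big(b\,\lambda(D)+\lambda(D)\,b\big).
\]
The operator $\Lambda$ is bounded and self-adjoint on $L^2(\R^3)$.

\begin{lem}\label{disp}
There exists $c_0\in(0,1)$, depending only on $b$, such that
\[
\int_{|t|\le c_0\mu}\|\Theta e^{-it\Lambda}g\|_{L^\infty}^2\,dt\le Cr^3\|g\|^2,\qquad r=\max(\mu,N).
\]
\end{lem}

The proof is given in the Appendix.

\section{Propagation of regularity}

In this section and in Section 6, we take $\eps\le1$ and a smooth solution $u$ on $[0,t_1]$ such that
\begin{equation}\label{boot}
\|u_0\|_{H^2}\le\rho,\qquad
\|W\|_{L^\infty(0,t_1;L^2)}+\|\nabla_hW\|_{L^2(0,t_1;L^2)}\le A .
\end{equation}
The letter $H$ stands for constants which depend only on $b$, $\rho$ and $A$. In particular they do not depend on $\eps$, $\nu$ or $t_1$.

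\begin{lem}\label{high}
Under \eqref{boot} we have, on $[0,t_1]$,
\begin{equation}\label{highbounds}
\|\partial_3^2u\|_{\infty,2}+\|\nabla_h\partial_3^2u\|_{2,2}\le H,\qquad
\|\nabla_hu\|_{\infty,2}\le H\eps^{-1/4}.
\end{equation}
Moreover $f=\PP\dv\mathcal F$ with $\|\mathcal F\|_{2,2}\le H$.
\end{lem}

\begin{proof}
By \eqref{GN} and \eqref{energy}, the function $\alpha(t)=\|\nabla_hu\|^2_{L^\infty_vL^2_h}$ has integral at most $2\rho A$.

Let $V=\partial_3^2u$. The Coriolis term does not appear in the energy estimate for $V$. Since $W_3=-\dv_hv$ and $V_3=-\dv_hW_h$, the nonlinear term in this estimate is bounded by
\begin{multline*}
C\int\big(|\nabla_hu||V|^2+|\nabla_hW||W||V|\big)dx
\le C\alpha^{1/2}\|V\|\,\|\nabla_hV\|\\
+C\|\nabla_hW\|^{5/4}\|W\|^{1/4}\|V\|^{3/4}\|\nabla_hV\|^{3/4}.
\end{multline*}
In the last term we have placed $W$ in $L^\infty_vL^4_h$ and $V$ in $L^2_vL^4_h$. Hence
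\[
\frac d{dt}\|V\|^2+\|\nabla_hV\|^2\le C\big(\alpha+A^{2/5}\|\nabla_hW\|^2\big)(1+\|V\|^2),
\]
and Gronwall's lemma gives the first bound.

Next let $X=\|\nabla_hu\|^2$. In the energy estimate for $\nabla_hu$, the nonlinear term is at most
\[
C\int(|\nabla_hu|+|W|)|\nabla_hu|^2dx\le C\big(\alpha^{1/2}+\|W\|_{L^\infty_vL^2_h}\big)X^{1/2}\|\Delta_hu\|,
\]
and $\|W\|_{L^\infty_vL^2_h}\le H$ by the first bound. The Coriolis term is, up to its sign, $\eps^{-1}\sum_{j\le2}\int\partial_jb\;Ju\cdot\partial_ju\,dx$. Incompressibility gives
\begin{align*}
Ju\cdot\partial_1u&=-\partial_1(v_1v_2)-\partial_2(v_2^2)-2v_2\partial_3w,\\
Ju\cdot\partial_2u&=\partial_2(v_1v_2)+\partial_1(v_1^2)+2v_1\partial_3w .
\end{align*}
After an integration by parts, the Coriolis term is therefore at most $C\eps^{-1}\|u\|(\|u\|+\|W\|)$. As $X\le\rho\|\Delta_hu\|$, we obtain
\[
X'+\rho^{-2}X^2\le(C\alpha+H)X+H\eps^{-1}.
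\]
Thus $X'\le C\alpha X$ whenever $X$ exceeds a suitable multiple $H\eps^{-1/2}$ of $\eps^{-1/2}$. This proves the second bound.

The last assertion follows from \eqref{energy} and from $\|u\otimes u\|_{2,2}\le\|u\|_\Y\|u\|_\Z\le H$.
\end{proof}

It remains to control $W$ itself. On an interval $I=[t_0,t_1]$ the energy estimate gives
\begin{equation}\label{enW}
\|W(t_1)\|^2+2\int_I\|\nabla_hW\|^2dt\le\|W(t_0)\|^2+2\T(u,u,u),
\end{equation}
where
\[
\T(u^1,u^2,u^3)=\int_I\!\int\Big(\dv_hu^1_h\;\partial_3u^2\cdot\partial_3u^3-(\partial_3u^2_h\cdot\nabla_hu^1)\cdot\partial_3u^3\Big)dx\,dt .
\]
The standard bound for this form is
\begin{equation}\label{standard}
|\T(u^1,u^2,u^3)|\le C\|\nabla_hu^1\|_\X\|\partial_3u^2\|_\Y\|\partial_3u^3\|_\Y .
\end{equation}
It costs half a vertical derivative on the first factor, which is more than the energy controls. The next lemma removes this cost when $\eps$ is small.

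\begin{lem}\label{key}
Assume \eqref{boot}. Let $I=[t_0,t_1]$ and $3\le Y\le A$, and suppose that
\[
\|W\|_{L^\infty(I;L^2)}\le Y,\qquad \|\nabla_hW\|_{L^2(I;L^2)}\le Y .
\]
Put $d=\|\nabla_hu\|_{L^2(I;L^2)}$. Then
\[
|\T(u,u,u)|\le C_0Y^2\Big(d\sqrt{\log Y}+\sqrt{\rho d}+Y^{-1}\Big)+H\eps^\gamma,
\]
where $\gamma>0$ is an absolute constant and $C_0$ depends only on $b$.
\end{lem}

Two features of this estimate are essential: $C_0$ does not depend on $A$, and no constant depends on the length of $I$. The proof occupies Section 6.

\section{Global existence for large initial data}

\begin{proof}[Proof of Theorem \ref{th1}]
Suppose first that the solution is smooth. Choose $\delta>0$ such that $C_0(\delta^{1/2}+\delta^{1/4})\le1/32$, and let
\[
Y_0=\max\big(3,\,32C_0,\,e^{\rho^2}\big),\qquad Y_n=2^nY_0 .
\]
The series $\sum1/\log Y_n$ diverges, so there is $n_*$ such that $\sum_{n=1}^{n_*}\delta/\log Y_n>\rho^2/2$. We set $A=2Y_{n_*}$. Only now do we choose $\eps_0\le1$, in such a way that the term $H\eps^\gamma$ of Lemma \ref{key} is at most $Y_0^2/16$ for $\eps\le\eps_0$.

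Define times $0=\tau_0<\tau_1<\cdots$ by
\[
\int_{\tau_{n-1}}^{\tau_n}\|\nabla_hu\|^2dt=\frac\delta{\log Y_n},
\]
and stop with $\tau_n=T^*$ if this equation has no solution smaller than $T^*$. By \eqref{energy}, the construction stops at some $n\le n_*$. We claim that
\begin{equation}\label{ind}
\|W(t)\|^2+2\int_{\tau_{n-1}}^t\|\nabla_hW\|^2dt'\le Y_n^2\qquad\text{for }\tau_{n-1}\le t<\tau_n .
\end{equation}

We argue by induction on $n$. The previous step, or the choice of $Y_0$ if $n=1$, gives $\|W(\tau_{n-1})\|\le Y_n/2$. Suppose that \eqref{ind} holds up to some time $t_1<\tau_n$. Then \eqref{boot} holds on $[0,t_1]$, and Lemma \ref{key} applies on $I=[\tau_{n-1},t_1]$ with $Y=Y_n$. We have $d^2\log Y\le\delta$. Since $\rho^2\le\log Y$, we also have $(\rho d)^2\le\delta$. Therefore $|\T(u,u,u)|\le Y_n^2/8$, and by \eqref{enW} the left-hand side of \eqref{ind} at time $t_1$ is at most $Y_n^2/2$. The claim follows by continuity.

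Consequently \eqref{boot} holds for every $t_1<T^*$. Hence $T^*=\infty$, and Lemma \ref{high} and \eqref{energy} give the bound in $H^{0,2}$.

If $u_0$ is only in $H^2$, we mollify it, which does not increase its norm. The corresponding smooth solutions are global and satisfy the $H^{0,2}$ bound. By \eqref{Hs}, they and their horizontal gradients are bounded in $L^\infty_{loc}(\R_+;H^2)$ and in $L^2_{loc}(\R_+;H^2)$ respectively. A subsequence converges to a global solution with the same bounds. By uniqueness it coincides with the maximal solution of Proposition \ref{local}, which is therefore global.
\end{proof}

\section{Uniform local existence}

\begin{proof}[Proof of Theorem \ref{th2}]
For $\eps\le\eps_0$ the solution is global. For $\eps\ge\eps_0$, we use \eqref{Hs} and the embedding $H^1\subset L^\infty_vL^2_h$. They show that $y=\|u\|_{H^2}^2$ satisfies
\[
y'\le C(\eps_0^{-1}+y+y^2)\,y .
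\]
This bounds $T^*$ from below in terms of $b$, $\rho$ and $\eps_0$.
\end{proof}

\section{Proof of Lemma \ref{key}}

All functions are restricted to $I$ and then extended by zero to $t\in\R$. A quantity is called \emph{negligible} if it is at most $H\eps^\gamma$ for some absolute $\gamma>0$. We fix three powers of $2$ such that
\[
Y^4\le N_Y<2Y^4,\qquad N_\eps\le\eps^{-1/100}<2N_\eps,\qquad R\le\eps^{-3/10}<2R .
\]
We may assume that $N_Y^2\le N_\eps$. Indeed, if this fails then $\eps\ge1/H$, and \eqref{standard} suffices. We may also assume that $|I|\ge\eps R$. Otherwise $d^2\le H\eps^{1/5}$ by \eqref{highbounds}, so that $\|\nabla_hu\|_\X$ is negligible and \eqref{standard} suffices again.

From now on $2\le N\le N_\eps$. We introduce
\[
E_N=\|u_N\|_{\infty,2},\quad d_N=\|\nabla_hu_N\|_{2,2},\quad
d_{\mu,N}=\mu\|(S^h_{8\mu}-S^h_{\mu/8})u_N\|_{2,2}.
\]
Then $E_N\le C\min(\rho,Y/N)$, $\|W\|_\Y\le CY$, and
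\begin{equation}\label{sums}
\sum_\mu d_{\mu,N}^2\le Cd_N^2,\qquad\sum_Nd_N^2\le Cd^2,\qquad\sum_NN^2d_N^2\le CY^2 .
\end{equation}

\subsection{Dispersion of the dyadic blocks}

\begin{prop}\label{blocks}
Let $\mu\le R$ and $r=\max(\mu,N)$. We can write $u_{\mu,N}=u'_{\mu,N}+u''_{\mu,N}$, where each term is the product of $u_{\mu,N}$ by the indicator function of a set of times, and
\[
\|u'_{\mu,N}\|_{2,\infty}\le C\Big(\frac r\mu\Big)^{3/2}d_{\mu,N}+H\eps^{1/10},\qquad
\|u''_{\mu,N}\|_\Z\le\frac Cr\sqrt{E_Nd_N}.
\]
\end{prop}

\begin{proof}
If $\mu<N^{1/2}$ we take $u''_{\mu,N}=0$. Indeed, Bernstein's inequality gives $\|u_{\mu,N}\|_{2,\infty}\le CN^{1/2}d_{\mu,N}$, and $N^{1/2}\le(N/\mu)^{3/2}$.

Assume now that $\mu\ge N^{1/2}$, so that $r\le\mu^2$. Let
\[
\Pi_\pm(\xi)=\frac12\Big(\PP(\xi)\pm i\,\frac\xi{|\xi|}\times\Big)
\]
be the helical projections. Their sum is $\PP$, and $\Pi_\pm Jg=\pm i\,(\xi_3/|\xi|)\,\Pi_\pm g$ when $\xi\cdot g=0$. The block $u_{\mu,N}$ is a sum of four terms $a=m(D)u_N$, where $m$ is the product of the symbol of $\Delta^h_\mu$, of $\Pi_+$ or $\Pi_-$, and of $\mathbf 1_{\xi_3>0}$ or $\mathbf 1_{\xi_3<0}$. We treat $\xi_3>0$, in which case $\Theta a=a$; the other case follows by reversing $x_3$.

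Let $\tilde u=(S^h_{8\mu}-S^h_{\mu/8})u_N$. Applying $m(D)\Delta^v_N$ to \eqref{eq}, we find that on $I$
\[
\partial_ta\pm i\eps^{-1}\Lambda a=F_1+F_2,
\]
with
\begin{align*}
F_1&=m(D)f_N-\eps^{-1}[m(D),b]J\tilde u\pm i\eps^{-1}(\Lambda-b\lambda(D))a,\\
F_2&=-\eps^{-1}m(D)\big(bJ(u_N-\tilde u)\big).
\end{align*}
Lemma \ref{high} and \eqref{com} give $\|F_1\|_{2,2}\le Hr+C\eps^{-1}\mu^{-2}d_{\mu,N}$. The horizontal spectrum of $u_N-\tilde u$ is at distance at least $\mu/4$ from the support of $m$. In $F_2$ we may thus replace $b$ by $b-S^h_{\mu/16}b$, and so $\|F_2\|_{\infty,2}\le C\eps^{-1}\mu^{-7}E_N$.

Divide $I$ into intervals $I'$ whose lengths lie between $c_0\eps\mu/2$ and $c_0\eps\mu$. In each of them choose $t'$ such that $\|a(t')\|^2\le|I'|^{-1}\|a\|^2_{L^2(I';L^2)}$. Write Duhamel's formula from $t'$ and apply $\Theta$ to it. By Bernstein's inequality, the contribution of $F_2$ is bounded pointwise by $C\mu^{-5}N^{1/2}E_N$. By Lemma \ref{disp} and Minkowski's inequality, the other contributions are bounded in $L^2(I';L^\infty)$ by
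\begin{multline*}
C(\eps r^3)^{1/2}\big(\|a(t')\|+\|F_1\|_{L^1(I';L^2)}\big)\\
\le C(r^3/\mu)^{1/2}\big(\|a\|_{L^2(I';L^2)}+\eps\mu\|F_1\|_{L^2(I';L^2)}\big).
\end{multline*}
We sum the squares over $I'$ and note that $\eps r^{5/2}\mu^{1/2}\le\eps R^3\le\eps^{1/10}$. This yields a function $g(t)$ such that
\begin{gather*}
\|u_{\mu,N}(t)\|_{L^\infty}\le g(t)+C_1\mu^{-5}N^{1/2}E_N,\\
\|g\|_{L^2}\le C(r/\mu)^{3/2}d_{\mu,N}+H\eps^{1/10}.
\end{gather*}

Let $\Sigma$ be the set of times where $g(t)\le C_1\mu^{-5}N^{1/2}E_N$, and let $u''_{\mu,N}=\mathbf 1_\Sigma u_{\mu,N}$. Outside $\Sigma$ we have $\|u_{\mu,N}\|_{L^\infty}\le2g$, which gives the first estimate. On $\Sigma$,
\[
\|u_{\mu,N}\|^2_{L^\infty_vL^4_h}\le\|u_{\mu,N}\|_{L^\infty}\|u_{\mu,N}\|_{L^\infty_vL^2_h}\le C\mu^{-6}NE_N\|\nabla_hu_N\| .
\]
Since $\mu^{-6}N\le r^{-2}$, this gives the second estimate.
\end{proof}

\subsection{A product law}

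\begin{defi}
Let $1\le\kappa\le H$. A family $(G_N)_{2\le N\le N_\eps}$ is a \emph{$\kappa$-remainder} if $G_N=G_N'+G_N''$, where both terms have vertical spectrum in $N/2\le|\xi_3|\le2N$ and
\[
\|G'_N\|_{2,\infty}\le C\kappa d_N+H\eps^{1/20},\qquad\|G''_N\|_\Z\le CN^{-1/2}\sqrt{E_Nd_N}.
\]
\end{defi}

Note that $(N^{-1}\partial_3G_N)$ is then a $\kappa$-remainder as well.

\begin{prop}\label{prod}
Let $(G_N)$ be a $\kappa$-remainder. If
\[
\|F\|_{2,2}\le Cd\quad\text{and}\quad\|\partial_3F\|_{2,2}+\|V\|_{\infty,2}+\|V\|_\Y\le CY,
\]
then, up to a negligible term,
\[
\sum_N\Big|\iint F\,V\,NG_N\,dx\,dt\Big|\le C\kappa dY^2 .
\]
\end{prop}

\begin{proof}
We have $N\|G_N''\|_\Z\le CN^{-1/2}Y$. By \eqref{Hol}, the terms $G''_N$ contribute at most $CdY^2$.

For $G'_N$ we write $F=S^v_{N/8}F+(1-S^v_{N/8})F$. With the first part, $V$ may be restricted to the frequencies $N/4\le|\xi_3|\le4N$. The Cauchy--Schwarz inequality in $N$, at each fixed time, bounds the resulting sum by
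\[
C\|F\|_{2,2}\|V\|_{\infty,2}\Big(\sum_NN^2\|G'_N\|_{2,\infty}^2\Big)^{1/2}.
\]
For the second part we use $\sum_NN^2\|(1-S^v_{N/8})F\|^2_{2,2}\le C\|\partial_3F\|_{2,2}^2$, and obtain the bound
\[
C\|\partial_3F\|_{2,2}\|V\|_{\infty,2}\Big(\sum_N\|G'_N\|_{2,\infty}^2\Big)^{1/2}.
\]
We conclude by \eqref{sums}, since $N_\eps\eps^{1/20}\le\eps^{1/25}$.
\end{proof}

\subsection{The nearly vertical frequencies}

We now study
\[
\vartheta_N=S^h_Nv_N,\qquad G_N=\mathcal RS^h_Nw_N,\qquad\text{where }\ \mathcal R=\nabla_h\partial_3^{-1}.
\]
Incompressibility gives $G_N=-\sum_{\mu\le N}\nabla_h\dv_h\partial_3^{-2}v_{\mu,N}$. Each term carries a factor $(\mu/N)^2$, while Proposition \ref{blocks} loses only $(N/\mu)^{3/2}$. The sum over $\mu$ converges, so
\begin{equation}\label{GNrem}
(G_N)\ \text{ and }\ (N^{-1}\nabla G_N)\ \text{ are $1$-remainders.}
\end{equation}

Because $u$ has been extended by zero, equation \eqref{eq} holds on the whole time axis with $f$ replaced by
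\[
\bar f=f+u(t_0)\delta_{t_0}-u(t_1)\delta_{t_1}.
\]
Write it as $\eps\partial_tu+bJu+\nabla\pi=\eps\bar f$. Its third component is $\partial_3\pi=\eps(\bar f_3-\partial_tw)$. Eliminating $\pi$, we get
\begin{equation}\label{rot}
(\eps\partial_t+bJ)v_N=\eps\partial_t\mathcal Rw_N+\eps q_N,\qquad q_N=\Delta^v_N(\bar f_h-\mathcal R\bar f_3).
\end{equation}
Applying $S^h_N$ gives
\begin{equation}\label{rot2}
(\eps\partial_t+bJ)\vartheta_N=\Gamma_N:=\eps\partial_tG_N+[b,S^h_N]Jv_N+\eps S^h_Nq_N .
\end{equation}
At each point $x$ this is an ordinary differential equation with constant coefficients, and we solve it by the Fourier transform in time.

We say that a smooth matrix-valued function $K(\tau,\beta)$, defined for $\tau\in\R$ and $\inf b\le\beta\le\sup b$, is \emph{admissible} if for some constant matrix $K_0$ all the derivatives of $K-K_0(1+i\tau)^{-1}$, including that of order zero, are $O((1+|\tau|)^{-2})$. We also write $K$ for the operator $K(\eps D_t,b(x_h))$. It is the convolution in time with a kernel $\eps^{-1}k(x_h,t/\eps)$ satisfying
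\[
|\partial_{x_h}^\alpha k(x_h,t)|\le C_\alpha(1+|t|)^{-2}.
\]
Hence $K$ commutes with vertical multipliers, is bounded for all the mixed Lebesgue norms above, and maps remainders to remainders. Moreover, if $\mathcal E$ is $L^\infty(\R^3)$ or $L^\infty_vH^{-2}_h$, then
\begin{equation}\label{dirac}
\|\eps K(g+g_0\delta_{t_0})\|_{L^2_t\mathcal E}\le C\eps\|g\|_{L^2_t\mathcal E}+C\eps^{1/2}\|g_0\|_{\mathcal E},
\end{equation}
and the same holds with $t_1$ in place of $t_0$.

Fix $\psi_0\in C_c^\infty((3/4,5/4))$, equal to $1$ near $1$, and let $\psi(\tau,\beta)=\psi_0(|\tau|/\beta)$. For a function $g(t,x)$ we define
\[
g^\sharp=\psi(\eps D_t,b(x_h))g,\qquad g^\flat=g-g^\sharp .
\]
Three real numbers whose moduli lie in $[3\beta/4,5\beta/4]$ cannot add up to zero. Therefore, at every point $x$,
\begin{equation}\label{nonres}
\int_\R g_1^\sharp g_2^\sharp g_3^\sharp\,dt=0 .
\end{equation}

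\begin{prop}\label{flat}
The families $(\vartheta_N^\flat)$ and $(N^{-1}(\partial_j\vartheta_N)^\flat)$, $j=1,2,3$, are $1$-remainders.
\end{prop}

\begin{proof}
We have $(i\tau+\beta J)^{-1}=(i\tau-\beta J)/(\beta^2-\tau^2)$, and $1-\psi$ vanishes near $\tau=\pm\beta$. So the symbols $K_l=(1-\psi)(i\tau+\beta J)^{-l}$, $l=1,2$, are admissible. Equation \eqref{rot2} and its derivative give
\[
\vartheta_N^\flat=K_1\Gamma_N,\qquad(\partial_j\vartheta_N)^\flat=K_1\partial_j\Gamma_N-\partial_jb\,JK_2\Gamma_N .
\]
We examine the three terms of $\Gamma_N$ in turn.

The first is handled by \eqref{GNrem}, because
\[
K_1\eps\partial_t=1-\psi-bJK_1,\qquad K_2\eps\partial_t=K_1-bJK_2 .
\]

For the second, let $Q_N=[b,S^h_N]Jv_N$. We have $\nabla_h[b,S_N^h]=(\nabla_hb)S^h_N+[b,\nabla_hS^h_N]$. Thus \eqref{com} and \eqref{GN} give
\[
\|Q_N\|_\Z+N^{-1}\|\nabla Q_N\|_\Z\le CN^{-1/2}\|v_N\|_\Y\le CN^{-1/2}\sqrt{E_Nd_N}.
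\]

The third term has its spectrum in $|\xi|\le4N$. By Lemma \ref{high} and \eqref{dirac}, its contributions are bounded in $L^2_tL^\infty$ by $H\eps^{1/2}N^{5/2}\le H\eps^{1/20}$.
\end{proof}

\subsection{End of the proof}

Let
\[
z=\sum_{2\le N\le N_Y}S^h_Nu_N,\qquad\theta=\sum_{2\le N\le N_\eps}S^h_Nu_N .
\]
These fields are divergence-free, and $|\xi_h|\le4|\xi_3|$ on their spectra. Hence
\begin{equation}\label{theta}
\|\nabla_h\theta\|_{2,2}\le Cd,\qquad
\|\nabla\theta\|_{\infty,2}+\|\nabla_h\nabla\theta\|_{2,2}+\|\nabla\theta\|_\Y\le CY,
\end{equation}
and $z$ satisfies the same bounds. We split $\T(u,u,u)=\mathcal I_1+\mathcal I_2+\mathcal I_3$, where
\begin{gather*}
\mathcal I_1=\T(u-z,u,u),\qquad
\mathcal I_2=\T(z,u-\theta,u)+\T(z,\theta,u-\theta),\\
\mathcal I_3=\T(z,\theta,\theta).
\end{gather*}
Negligible terms are omitted from the inequalities below.

\medskip
\noindent$\bullet$ \textbf{Estimate of $\mathcal I_1$.} We have
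\[
u-z=S^v_1u+(1-S^v_{N_Y})u+(1-S^h_R)(S^v_{N_Y}-S^v_1)u+\sum_{2\le N\le N_Y}\ \sum_{N<\mu\le R}u_{\mu,N}.
\]
The horizontal gradients of the first two terms are bounded in $\X$ by $Cd$ and by $CN_Y^{-1/2}Y\le CY^{-1}$. By \eqref{standard}, these terms contribute at most $CY^2(d+Y^{-1})$.

The third term is orthogonal to $S^h_{R/4}W\otimes S^h_{R/4}W$. Its contribution is therefore at most $H\|(1-S^h_{R/4})W\|_\Y$. This is negligible by \eqref{GN}, since \eqref{highbounds} gives
\[
\|(1-S^h_{R/4})W\|_{\infty,2}^2\le CR^{-1}\|\nabla_hu\|_{\infty,2}\|\partial_3^2u\|_{\infty,2}\le H\eps^{1/20}.
\]

In the double sum we apply Proposition \ref{blocks}, with $r=\mu$. Since $u'_{\mu,N}$ is orthogonal to $S^h_{\mu/8}W\otimes S^h_{\mu/8}W$,
\[
\sum_\mu|\T(u'_{\mu,N},u,u)|\le CY\sum_\mu\|u'_{\mu,N}\|_{2,\infty}\,\mu\|(1-S^h_{\mu/8})W\|_{2,2}\le CY^2d_N .
\]
We then use
\begin{equation}\label{log}
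\sum_{2\le N\le N_Y}d_N\le Cd\sqrt{\log Y}.
\end{equation}
For $u''_{\mu,N}$ we integrate by parts in $x_h$:
\[
|\T(u''_{\mu,N},u,u)|\le C\|u''_{\mu,N}\|_\Z\|W\|_\Y\|\nabla_hW\|_{2,2}\le C\mu^{-1}\sqrt{\rho d}\;Y^2 .
\]
This is summable over $\mu>N\ge2$. Altogether,
\[
|\mathcal I_1|\le CY^2\big(d\sqrt{\log Y}+\sqrt{\rho d}+Y^{-1}\big).
\]

\medskip
\noindent$\bullet$ \textbf{Estimate of $\mathcal I_2$.} This is a finite sum of integrals of products $FV\,\partial_3(u-\theta)$. Here $F$ is a component of $\nabla_hz$, and $V$ is a component of $W$ or of $\partial_3\theta$. Such $F$ and $V$ satisfy the hypotheses of Proposition \ref{prod}. In addition, $\|F\|_{2,\infty}\le CN_Y^{3/2}d$. We write
\[
u-\theta=S^v_1u+(1-S^v_{N_\eps})u+\sum_N\big(1-S^h_{\max(N,N_Y^2)}\big)u_N+\sum_N\ \sum_{N<\mu\le N_Y^2}u_{\mu,N}.
\]
The vertical derivative of the first term is bounded by $CY$ in $\Z$. That of the second term is bounded by $H/N_\eps$ in $\Y$, by \eqref{highbounds}. That of the third term is bounded by $CN_Y^{-2}Y$ in $L^2_tL^2$. By \eqref{Hol}, the first and third terms contribute at most $CdY^2$, and the contribution of the second is negligible.

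In the last term, the inner sum has at most $C\log Y$ elements. By Proposition \ref{blocks} and \eqref{sums}, these inner sums form a $\sqrt{\log Y}$-remainder. Proposition \ref{prod} now gives
\[
|\mathcal I_2|\le CY^2d\sqrt{\log Y}.
\]

\medskip
\noindent$\bullet$ \textbf{Estimate of $\mathcal I_3$.} Since $\partial_3\theta_3=-\dv_h\theta_h$, we can express $\mathcal I_3$ through the horizontal components of $z$ and $\theta$, except for the term
\[
\iint\dv_h\theta_h\;\partial_3\theta_h\cdot\nabla_hz_3\,dx\,dt .
\]
As $\nabla_hz_3=\sum_{N\le N_Y}\partial_3G_N$, this term is at most $CdY^2$, by \eqref{GNrem}, \eqref{theta} and Proposition \ref{prod}.

The other terms have the form $\iint g_1g_2g_3$. Here $g_1=\partial_iz_l$ with $i,l\le2$, and $g_2,g_3$ are components of $\nabla\theta_h=\sum_N\nabla\vartheta_N$. By \eqref{nonres},
\[
\iint g_1g_2g_3=\iint g_1^\flat g_2g_3+\iint g_1^\sharp g_2^\flat g_3+\iint g_1^\sharp g_2^\sharp g_3^\flat .
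\]
The last two integrals are at most $CdY^2$. Indeed, by Proposition \ref{flat} we can apply Proposition \ref{prod} to them, with $F=g_1^\sharp$ and with $V=g_3$ or $V=g_2^\sharp$.

For the first integral, let $\Phi=\partial_\beta\psi$. This is an admissible symbol which vanishes near $\tau=\pm\beta$, and
\[
g_1^\flat=\partial_i(z_l^\flat)+\partial_ib\;\Phi z_l .
\]
We integrate by parts in the term containing $\partial_i(z^\flat_l)$. Proposition \ref{flat}, together with \eqref{Hol}, \eqref{theta} and \eqref{log}, gives
\[
\Big|\iint z_l^\flat\,\partial_i(g_2g_3)\Big|\le CY^2\sum_{N\le N_Y}\big(d_N+N^{-1/2}\sqrt{E_Nd_N}\big)\le CY^2\big(d\sqrt{\log Y}+\sqrt{\rho d}\big).
\]

There remains $\iint\partial_ib\,(\Phi z_l)\,g_2g_3$. No horizontal derivative is available in this term, so we need a bound on $\Phi z_h$ which is square integrable in time. We obtain it from the untruncated equation \eqref{rot}. The symbols $K_3=\Phi\,(i\tau+\beta J)^{-1}$ and $K_4=i\tau K_3$ are admissible, and
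\[
\Phi\vartheta_N=-\Phi(1-S^h_N)v_N+K_4\mathcal Rw_N+\eps K_3q_N .
\]
The first two terms are bounded by $CN^{-1}d_N$ in $L^2_tL^2$, hence by $CN^{-1/2}d_N$ in $\X$. After summation over $N$ they contribute at most $CdY^2$. By Lemma \ref{high} and \eqref{dirac}, the third term is bounded by $H\eps^{1/2}N^{3/2}$ in $L^2_tL^\infty_vH^{-2}_h$. The product $g_2g_3$ has horizontal frequencies at most $4N_\eps$, so
\[
\|\partial_ib\;g_2g_3\|_{L^2_tL^1_vH^2_h}\le CN_\eps^2\|g_2\|_\Y\|g_3\|_\Y\le CN_\eps^2Y^2 .
\]
The contribution of the third term is thus negligible. We have shown that
\[
|\mathcal I_3|\le CY^2\big(d\sqrt{\log Y}+\sqrt{\rho d}\big),
\]
and Lemma \ref{key} follows. \qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{disp}]
Let $\sigma=N\mu^2/r^3$, so that $\sigma\le1$. We shall prove that, for $c_0$ small enough,
\begin{equation}\label{decay}
\|\Theta e^{-it\Lambda}\Theta\|_{L^1\to L^\infty}\le C\mu^2N(1+\sigma|t|)^{-3/2},\qquad|t|\le2c_0\mu .
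\end{equation}
The integral of the right-hand side over $t\in\R$ is $C\mu^2N/\sigma=Cr^3$. The lemma then follows from the $TT^*$ argument and Young's inequality.

\smallskip
\emph{The symbol.} Let $\ell(\eta,\zeta)=\lambda(\mu\eta,N\zeta)$. Where $\chi_2=1$ we have $\ell=\ell_0+\sigma\ell_1$, with
\begin{align*}
&\ell_0=0,&&\ell_1=\zeta\,(|\eta|^2+\sigma^2\zeta^2)^{-1/2}&&\text{if }N\le\mu,\\
&\ell_0=1,&&\ell_1=\sigma^{-1}\big((1+\sigma|\eta|^2/\zeta^2)^{-1/2}-1\big)&&\text{if }N>\mu .
\end{align*}
All the derivatives of $\ell$ and $\ell_1$ are therefore bounded uniformly in $\mu$ and $N$. A direct computation, which also underlies \cite{KLT}, gives
\[
\det\nabla^2\Big(\frac{\xi_3}{|\xi|}\Big)=\frac{|\xi_h|^2\xi_3}{|\xi|^9}.
\]
Hence $\det\nabla^2_{\eta,\zeta}\ell$ is comparable to $\mu^6N^3/r^9=\sigma^3$. In other words, $\det\nabla^2\ell_1$ is bounded from below on the support of $\chi_1$, uniformly in $\mu$ and $N$.

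\smallskip
\emph{The parametrix.} Take the Fourier transform in $x_3$, and set $\xi_3=N\zeta$, $\hbar=1/\mu$ and $s=\hbar t$. For each $\zeta$, the operator $\Lambda$ becomes a self-adjoint semiclassical operator $\Lambda_\zeta$ on $\R^2$. Its principal symbol is $b(x_h)\ell(\eta,\zeta)$, and its full symbol has uniformly bounded derivatives.

We use the WKB construction of the propagator (see \cite[Chapter 10]{Zw}, and also \cite{BGT}). For $|s|\le2c_0$ and up to an error $O(\hbar^2)$ in the operator norm of $L^2(\R^2)$, the operator $e^{-is\Lambda_\zeta/\hbar}\chi_1(\hbar D_h,\zeta)$ has the kernel
\[
(2\pi\hbar)^{-2}\int e^{i(\phi(s,x_h,\eta,\zeta)-y_h\cdot\eta)/\hbar}\,q(s,x_h,\eta,\zeta;\hbar)\,d\eta .
\]
The phase solves
\[
\partial_s\phi+b(x_h)\,\ell(\nabla_{x_h}\phi,\zeta)=0,\qquad\phi|_{s=0}=x_h\cdot\eta,
\]
and the amplitude is a finite sum of solutions of transport equations. Both are obtained by integrating along the Hamiltonian flow, which depends smoothly on $\zeta$. Consequently $q$ and $(\phi-x_h\cdot\eta)/s$ are bounded together with all their derivatives in $(x_h,\eta,\zeta)$, uniformly in $\mu$ and $N$. Moreover $q$ vanishes unless $(\eta,\zeta)$ is in the support of $\chi_1$.

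To estimate $\Theta e^{-it\Lambda}\Theta$, we compose the above representation with $\Theta$ on the left and with a slightly larger cutoff on the right. By Bernstein's inequality, the error term then has norm at most $C\mu^2N\hbar^2$ from $L^1$ to $L^\infty$. This is compatible with \eqref{decay}, because $\sigma|t|\le2\mu$. The cutoffs are bounded on $L^1$ and $L^\infty$, so it remains to bound the three-dimensional kernel
\begin{equation}\label{kernel}
\mu^2N\iint e^{i\mu(\phi-y_h\cdot\eta)+iN\zeta(x_3-y_3)}\,q\,d\eta\,d\zeta .
\end{equation}

\smallskip
\emph{The stationary phase.} For small $s$, the point $(\nabla_{x_h}\phi,\zeta)$ stays in the region where $\chi_2=1$. Integrating the equation for $\phi$, we obtain
\begin{gather*}
\phi=x_h\cdot\eta-s\,\ell_0\,b(x_h)-\sigma s\,\Psi,\\
\Psi=\frac{b(x_h)}s\int_0^s\ell_1(\nabla_{x_h}\phi,\zeta)\,ds'=b(x_h)\ell_1(\eta,\zeta)+O(s).
\end{gather*}
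The last expansion holds together with all derivatives in $(\eta,\zeta)$. The phase in \eqref{kernel} is thus the sum of an affine function of $(\eta,\zeta)$ and of $-\sigma t\,\Psi$. Since $\inf b>0$, the Hessian of $\Psi$ in these three variables is uniformly nondegenerate if $c_0$ is small. By the stationary phase estimate \cite[Chapter VIII]{St}, the integral in \eqref{kernel} is at most $C(1+\sigma|t|)^{-3/2}$, uniformly with respect to the affine part. This proves \eqref{decay}.
\end{proof}

\end{document}
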